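# The Zhou Ordinals of Separable Labelled Markov Processes: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zhou ordinal of a labelled Markov process (LMP) counts the refinement steps that lead from event bisimilarity to state bisimilarity. Moroni and Sánchez Terraf proved that, over separable metrizable spaces, it takes arbitrarily large countable values, that it is consistently uncountable, and that its supremum is a limit ordinal of uncountable cofinality. We derive all of this from one example with a single label, analyzed by a single induction. The argument gives more: in ZFC, the Zhou ordinals of separable LMPs are exactly the ordinals below $(2^{\aleph_0})^+$.

## 1. Introduction

When do two states of a probabilistic system behave alike? For labelled Markov processes (LMP) there are two standard answers. *State bisimilarity* extends the discrete notion of Larsen and Skou [5], and *event bisimilarity* [1] is the equivalence induced by a small modal logic. They agree over analytic state spaces [2], but Sánchez Terraf [8] used a non-measurable set to show that they can differ.

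Zhou [9] obtained state bisimilarity from event bisimilarity by transfinite iteration of an operator $\mathcal O$, and showed that infinitely many steps may be required. Moroni and Sánchez Terraf [7] named the length of this iteration the *Zhou ordinal* $\mathfrak Z(\mathbb S)$ of the process $\mathbb S$. They studied its supremum $\mathfrak Z(\mathcal S)$ over the class $\mathcal S$ of separable LMPs and proved the following.

- **(A)** $\mathfrak Z(\mathcal S)$ is a limit ordinal of uncountable cofinality.
- **(B)** Every countable ordinal is the Zhou ordinal of a separable LMP.
- **(C)** Some LMP has Zhou ordinal $\omega_1$, and under Martin's Axiom with $2^{\aleph_0}>\aleph_1$ it is separable.

Their proofs, the only ones we know of, rest on a hierarchy of $\sigma$-algebras dual to the iterates of $\mathcal O$. Statement (A) takes two amalgamation constructions. A third construction, on $(0,1)\times\beta$, gives (B) and (C); it uses a Borel-like hierarchy to check measurability, and $Q$-sets to obtain separability when $\beta=\omega_1$. They asked whether $\mathfrak Z(\mathcal S)$ is a regular cardinal, and whether a separable LMP can consistently have Zhou ordinal above $\omega_1$.

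In this paper we replace the three constructions by one. Write $\mathfrak c=2^{\aleph_0}$. We prove in ZFC that the Zhou ordinals of separable LMPs are precisely the ordinals below $\mathfrak c^+$. This implies (A), (B) and (C), with no additional axiom, and answers both questions affirmatively.

The simplification comes from keeping ordinals out of the states. All of our processes are restrictions of one Borel process, in which a triple $(x,y,i)$ moves to $(y,z,i)$ with $z$ uniformly distributed. Ordinal ranks serve only to select the subspace, so they need not be measurable.

Several ingredients are borrowed. Distinguishing two measures by a set that the logic cannot express is the idea of [8]. Making such sets available one ordinal level at a time comes from [7], as do the upper bound $\mathfrak c^+$ and the device of encoding a real coordinate in the total mass of a transition. The partition of an interval into many sets of full outer measure is due to Lusin and Sierpiński [6], and restricting a measure to such a set is classical [3, §17]. We prove what we need from these sources.

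Section 2 fixes the definitions and constructs the partition. Section 3 introduces the Zhou ordinal and bounds it. The example and the main theorem are in Section 4, and Section 5 has some final remarks.

## 2. Preliminaries

A *Markov kernel* on a measurable space $(S,\Sigma)$ is a map $\tau:S\times\Sigma\to[0,1]$ that is measurable in its first argument and a subprobability measure in its second. An *LMP* $\mathbb S=(S,\Sigma,\{\tau_a\mid a\in L\})$ carries one such kernel for each label $a$ in a countable set $L$. It is *separable* if $\Sigma$ is countably generated and separates points. Equivalently, $(S,\Sigma)$ is isomorphic to the Borel space of a separable metrizable space [4, Prop. 12.1].

For a symmetric relation $R$ on $S$, a set is *$R$-closed* if it contains every state related to one of its members. The $R$-closed sets in $\Sigma$ form a $\sigma$-algebra $\Sigma(R)$. For $\Lambda\subseteq\Sigma$, we let $\mathcal R(\Lambda)$ relate two states when they belong to the same members of $\Lambda$. We also write
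$$\langle a\rangle_{>q}A:=\{s\in S\mid \tau_a(s,A)>q\}.$$

**Definition 1.** Let $\mathbb S$ be an LMP.

1. A symmetric relation $R$ is a *state bisimulation* if $s\mathrel R t$ implies $\tau_a(s,A)=\tau_a(t,A)$ for all $a\in L$ and $A\in\Sigma(R)$. *State bisimilarity* $\sim_s$ is the union of these relations.
2. A $\sigma$-algebra $\Lambda\subseteq\Sigma$ is *stable* if $\langle a\rangle_{>q}A\in\Lambda$ for all $A\in\Lambda$, $a\in L$ and rational $q\in[0,1]$. *Event bisimilarity* $\sim_e$ is the union of the relations $\mathcal R(\Lambda)$ with $\Lambda$ stable.

The intersection $\Sigma_0$ of all stable $\sigma$-algebras is stable, and hence ${\sim_e}=\mathcal R(\Sigma_0)$.

Let $I:=(0,1)$, and let $\mathfrak m$ be Lebesgue measure on $I$. The next lemma is a form of the theorem of Lusin and Sierpiński [6], with the usual Bernstein-type proof.

**Lemma 2.** *For every ordinal $\alpha<\mathfrak c^+$ there is a map $\rho:I\to\{\beta\mid\beta\le\alpha\}$ with the following property: if two Borel subsets of $I$ have the same intersection with some level $\rho^{-1}(\beta)$, $\beta\le\alpha$, then they have the same measure.*

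*Proof.* There are $\mathfrak c$ pairs $(K,\beta)$ with $K\subseteq I$ compact, $\mathfrak m(K)>0$ and $\beta\le\alpha$. List them as $(K_\xi,\beta_\xi)$ for $\xi<\mathfrak c$. Each $K_\xi$ is closed and uncountable, so it has $\mathfrak c$ points. We can therefore choose recursively $p_\xi\in K_\xi\setminus\{p_\eta\mid\eta<\xi\}$. Put $\rho(p_\xi):=\beta_\xi$, and let $\rho$ be $0$ elsewhere.

Every level meets every compact set of positive measure. By inner regularity, a Borel set disjoint from a level is null. Apply this to the symmetric difference of the two given sets. ∎

## 3. The operator $\mathcal O$ and the Zhou ordinal

Fix an LMP $\mathbb S$. For a symmetric relation $R$, Zhou [9] defines the equivalence relation
$$\mathcal O(R):=\{(s,t)\mid \forall a\in L\ \ \forall A\in\Sigma(R)\ \ \tau_a(s,A)=\tau_a(t,A)\}.$$
Thus $R$ is a state bisimulation if and only if $R\subseteq\mathcal O(R)$. The operator is monotone, because a larger relation has fewer closed sets. Its iterates from event bisimilarity are
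$$R_0:={\sim_e},\qquad R_{\gamma+1}:=\mathcal O(R_\gamma),\qquad R_\lambda:=\bigcap_{\gamma<\lambda}R_\gamma\quad(\lambda\text{ a limit}).$$

The following fact is known [9, 7]. We include a proof for completeness.

**Proposition 3.** *The relations $R_\gamma$ decrease with $\gamma$ and include $\sim_s$. Moreover, $R_\zeta={\sim_s}$ for some $\zeta$ with $|\zeta|\le|S\times S|$.*

*Proof.* Let $(s,t)\in R_1$, and consider the $\sigma$-algebra $\Lambda:=\{A\in\Sigma_0\mid s\in A\Leftrightarrow t\in A\}$. Every $A\in\Sigma_0$ is $R_0$-closed, so $\tau_a(s,A)=\tau_a(t,A)$, and therefore $\langle a\rangle_{>q}A\in\Lambda$. Hence $\Lambda$ is stable and equals $\Sigma_0$, which means that $(s,t)\in R_0$. So $R_1\subseteq R_0$, and by monotonicity the whole sequence decreases.

If $R$ is a state bisimulation, then $\Sigma(R)$ is stable by definition. Thus $\Sigma_0\subseteq\Sigma(R)$, and $R\subseteq R_0$. Also, $R\subseteq R_\gamma$ implies $R\subseteq\mathcal O(R)\subseteq R_{\gamma+1}$. By induction, ${\sim_s}\subseteq R_\gamma$ for all $\gamma$.

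Let $\zeta$ be least with $R_{\zeta+1}=R_\zeta$. Each earlier step removes a new pair, so $|\zeta|\le|S\times S|$. Since $R_\zeta$ is a state bisimulation, it equals $\sim_s$. ∎

**Definition 4** ([7]). The *Zhou ordinal* $\mathfrak Z(\mathbb S)$ is the least $\gamma$ with $R_\gamma={\sim_s}$. We write $\mathfrak Z(\mathcal S)$ for its supremum over all separable LMPs.

**Corollary 5** ([7]). *If $\mathbb S$ is separable, then $\mathfrak Z(\mathbb S)<\mathfrak c^+$.*

*Proof.* Countably many sets separate the points of $S$, so $|S\times S|\le\mathfrak c$. ∎

## 4. The example

Fix an ordinal $\alpha$ with $1\le\alpha<\mathfrak c^+$, and take $\rho$ from Lemma 2. Let $X:=I\times I\times\{0,1\}$. The state space is
$$S:=\{(x,y,i)\in X\mid \rho(y)<\rho(x)\ \text{ or }\ \rho(y)=i\},$$
with its Borel $\sigma$-algebra $\Sigma=\{B\cap S\mid B\subseteq X\text{ Borel}\}$. For Borel $B\subseteq X$, write $B_{y,i}:=\{z\in I\mid(y,z,i)\in B\}$. There is a single label $a$, whose kernel is
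$$\tau\bigl((x,y,i),\,B\cap S\bigr):=x\cdot\mathfrak m(B_{y,i}).$$
In words, with probability $x$ the state $(x,y,i)$ moves to $(y,z,i)$, where $z$ is uniformly distributed.

**Lemma 6.** *$\mathbb S_\alpha:=(S,\Sigma,\{\tau\})$ is a separable LMP.*

*Proof.* Whenever $\rho(z)=i$ we have $(y,z,i)\in S$. So if $B\cap S=B'\cap S$, the sets $B_{y,i}$ and $B'_{y,i}$ agree on the level $\rho^{-1}(i)$. By Lemma 2 they have the same measure, and $\tau$ is well defined.

If the sets $B^n\cap S$ are pairwise disjoint, replacing $B^n$ by $B^n\setminus\bigcup_{k<n}B^k$ does not change them. We may thus assume that the $B^n$ are disjoint, and countable additivity follows from that of $\mathfrak m$.

By Fubini's theorem, $(x,y,i)\mapsto x\cdot\mathfrak m(B_{y,i})$ is Borel on $X$, so its restriction to $S$ is measurable. Finally, the process is separable because $S\subseteq\mathbb R^3$. ∎

When $(x,y,0)$ and $(x,y,1)$ both lie in $S$, we call them *twins of rank* $\rho(y)$. Since $\rho(y)$ cannot equal both $0$ and $1$,
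$$(x,y,0)\text{ and }(x,y,1)\text{ are twins}\iff\rho(y)<\rho(x).\tag{1}$$

**Lemma 7.** *Two distinct states are event bisimilar if and only if they are twins.*

*Proof.* For Borel $C\subseteq I\times I$, put $\widehat C:=(C\times\{0,1\})\cap S$. Then
$$\tau\bigl((x,y,i),\widehat C\bigr)=x\cdot\mathfrak m\{z\mid(y,z)\in C\}$$
is a Borel function of $(x,y)$ alone. Hence the sets $\widehat C$ form a stable $\sigma$-algebra, and it does not separate twins.

Conversely, for each rational $q\in I$, the $\sigma$-algebra $\Sigma_0$ contains
$$A_q:=\langle a\rangle_{>q}S=\{(x,y,i)\in S\mid x>q\}
\quad\text{and}\quad
\langle a\rangle_{>0}A_q=\{(x,y,i)\in S\mid y>q\}.$$
So event bisimilar states have the same first two coordinates. ∎

We can now compute every iterate: step $\gamma+1$ separates exactly the twins of rank $\gamma$.

**Lemma 8.** *For every ordinal $\gamma$, two distinct states are $R_\gamma$-related if and only if they are twins of rank at least $\gamma$.*

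*Proof.* We use induction on $\gamma$. The case $\gamma=0$ is Lemma 7, and the limit case follows by taking intersections. Assume the statement for $\gamma$. Since $R_{\gamma+1}\subseteq R_0$, we only have to consider twins $s=(x,y,0)$ and $t=(x,y,1)$.

Suppose first that $\rho(y)>\gamma$. Let $B\subseteq X$ be Borel with $B\cap S$ being $R_\gamma$-closed. If $\rho(z)=\gamma$, then $(y,z,0)$ and $(y,z,1)$ are twins of rank $\gamma$ by (1), so they are $R_\gamma$-related. Therefore $B_{y,0}$ and $B_{y,1}$ agree on the level $\rho^{-1}(\gamma)$. Lemma 2 gives $\tau(s,B\cap S)=\tau(t,B\cap S)$. Hence $(s,t)\in R_{\gamma+1}$.

Suppose now that $\rho(y)\le\gamma$, and let $A:=(\{y\}\times I\times\{0\})\cap S\in\Sigma$. If a member $(y,z,0)$ of $A$ has a twin, then by (1) their rank is $\rho(z)<\rho(y)\le\gamma$. So each member of $A$ is $R_\gamma$-related only to itself, and $A$ is $R_\gamma$-closed. But $\tau(s,A)=x>0=\tau(t,A)$. Hence $(s,t)\notin R_{\gamma+1}$. ∎

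**Theorem 9.** *An ordinal is the Zhou ordinal of a separable LMP if and only if it is smaller than $\mathfrak c^+$. Each such ordinal is attained by a process with one label whose state bisimilarity is the identity.*

*Proof.* Necessity is Corollary 5, and a process with one state has Zhou ordinal $0$. Let $1\le\alpha<\mathfrak c^+$. The map $\rho$ takes every value $\beta\le\alpha$, so by (1) the ranks of twins in $\mathbb S_\alpha$ are exactly the ordinals below $\alpha$. By Lemma 8, $R_\gamma$ is the identity if and only if $\gamma\ge\alpha$. Since $\mathrm{id}_S\subseteq{\sim_s}\subseteq R_\alpha$, state bisimilarity is the identity and $\mathfrak Z(\mathbb S_\alpha)=\alpha$. ∎

**Corollary 10.** *$\mathfrak Z(\mathcal S)=\mathfrak c^+$, and statements (A), (B) and (C) hold. The separability in (C) requires no axiom beyond ZFC.*

*Proof.* The first claim is immediate from Theorem 9. The successor cardinal $\mathfrak c^+$ is regular and uncountable, which gives (A). Every $\alpha\le\omega_1$ is below $\mathfrak c^+$, which gives (B) and (C). ∎

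## 5. Conclusion

Theorem 9 determines the range of the Zhou ordinal on separable processes. Its supremum is a regular cardinal and is never attained. The process $\mathbb S_{\omega_1+1}$ is a separable LMP with Zhou ordinal above $\omega_1$, as sought in [7].

We have not addressed two natural questions. The sets $S$ above come from a well-ordering of the reals, and one may ask which ordinals occur over definable state spaces, such as projective ones. Also, Lemma 7 uses real numbers to tell the pairs $(x,y)$ apart, so the construction as it stands does not reach $\mathfrak c^+$. We leave open whether every ordinal is the Zhou ordinal of some LMP once separability is dropped.
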